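\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tPsi}{\widetilde{\Psi}}
\title{\textbf{The Herman Protocol Conjecture for all convex costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T$ be the stabilization time of Herman's algorithm on a ring of $N$ processes.
We prove that the equidistant three-token state maximizes $\E(\varphi(\T))$ for every non-decreasing convex function $\varphi$.
This holds for every $N$ and every bias, and also in the Poisson and Brownian variants.
It settles the questions of Cs\'oka, M\'esz\'aros and Pongr\'acz on the moments of $\T$ and on $\E(\alpha^{\T})$ for all $\alpha\geq1$.
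We also show that the stronger conjecture, that this state maximizes $\Prob(\T>t)$ for all $t$, is false for strongly biased coins and in the Poisson variant.
It is true in every variant once $t$ exceeds an explicit threshold, which is $N^2/4$ for the fair coin.
\end{abstract}

\section{Introduction}

In Herman's algorithm \cite{H90}, an odd number of tokens occupy distinct nodes of a cycle of length $N$.
In each round, every token independently advances to the next node with probability $p$ and otherwise stays put. Two tokens on the same node annihilate.
The classical choice is $p=\frac12$.
Let $\T$ be the first time when a single token is left.

McIver and Morgan \cite{MM05} computed $\E(\T)$ for three tokens and conjectured that $\E(\T)\leq\frac4{27}N^2$ for every initial state when $p=\frac12$.
After successive improvements of the constant \cite{KMOWZ,FZ15,Has14}, this was proved by Bruna, Grigore, Kiefer, Ouaknine and Worrell \cite{BGKOW}, and independently by Cs\'oka, M\'esz\'aros and Pongr\'acz \cite{CMP}.
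The latter paper also covers biased coins and two continuous-time variants.
The bound is attained by three equidistant tokens if $3\mid N$. For other $N$ it does not identify the worst initial state.

Less is known beyond the mean.
The law of $\T$ is given by Pfaffian-type formulas \cite{B88,KMOWZ}; see \cite{PTZ} for recent work in this direction.
Kiefer, Murawski, Ouaknine, Wachter and Worrell \cite{KMOWW} showed that the equidistant state maximizes every tail probability \emph{among three-token states}.
For arbitrary states, \cite{CMP} gives a sharp bound on $\E(\alpha^{\T})$ at one special value of $\alpha$, and treats smaller $\alpha\geq1$ conditionally on a numerically observed inequality.
That paper asks whether the equidistant three-token state maximizes
\begin{enumerate}
\item every moment of $\T$;
\item $\E(\alpha^{\T})$ for all $\alpha\geq1$ for which it is finite;
\item every tail probability of $\T$.
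\end{enumerate}

We answer the first two questions affirmatively. Theorem~\ref{thm:main} shows that this state is the unique worst one for every increasing convex cost, whether or not $3\mid N$.
The answer to the third question is negative in general (Proposition~\ref{prop:counter}), so convexity cannot be dropped.
It is affirmative beyond an explicit time of the order of the mean (Theorem~\ref{thm:tail}).
We do not settle the third question at earlier times for the fair coin or for Brownian motion.

The potential $\Psi$ used below, its drift, and the idea of treating three-token states separately come from \cite{CMP}.
The main new ingredient is a comparison of $\E(\T-t)_+$ with a multiple of $\Psi$ whose coefficient depends on $t$. We prove it for three tokens and extend it to all states by induction on $t$.

\section{Main results}
\subsection{Basic setup and three-token states}

We consider the three variants of \cite{CMP}. Let $0<p<1$.

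\begin{defn}
The \emph{discrete} variant is the process described above, on $L=N$ nodes.
In the \emph{Poisson} variant there are $L=2N$ nodes, and each token jumps at rate $1$, forwards with probability $p$ and backwards otherwise.
In the \emph{Brownian} variant the tokens perform independent standard Brownian motions on a circle of perimeter $2N$.
Put $\mu=\frac1{p(1-p)}$ in the first variant and $\mu=4$ in the other two.
\end{defn}

The \emph{gaps} of a state are the distances between consecutive tokens.
A three-token state is \emph{equidistant} if its gaps differ by at most $1$, or are equal in the Brownian variant. We denote such a state by $x^*$, and a star on any quantity refers to this state.

Most of the work concerns two discrete-time \emph{lattice chains}, each with a parameter $r\leq\frac14$.
One is the discrete variant, with $r=p(1-p)$.
For the other, let $L\geq4$ be even and $0<r\leq1/L$. In each step at most one token is selected, each with probability $r$, and it jumps as in the Poisson variant.
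We return to continuous time only at the end of the proofs.

Write a state as $x_1<\dots<x_K<x_1+L$, where $K=K(x)$ is odd.
In both chains, before colliding tokens are removed, each difference $x_j-x_i$ with $i\neq j$ changes by $1$, $-1$ or $0$ with probabilities $r$, $r$ and $1-2r$.
Let $P$ be the transition operator and $K_t$ the number of tokens at time $t$. Put
\[
v_t(x)=\Prob(\T(x)>t),\qquad G_t(x)=\E(\T(x)-t)_+=\sum_{s\geq t}v_s(x),\qquad m=G_0^*,
\]
so that $G_{t+1}=PG_t$. We also use the constants
\[
\vt=\frac\pi L,\quad \delta=4\sin^2\frac\vt2,\quad \eps=r\delta,\quad
\lambda_k=1-4r\sin^2k\vt,\quad \varrho=\lambda_1=1-(4-\delta)\eps .
\]

Call $f:\{0,\dots,L\}\to\mathbb R$ \emph{odd} if $f(L-d)=-f(d)$. For such $f$ let
\[
[f](x)=\sum_{i<j}(-1)^{j-i+1}f(x_j-x_i).
\]
As $K$ is odd, this does not depend on which token is listed first. Removing two coinciding tokens decreases it by $f(0)$.
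For three tokens with gaps $a,b,c$ it equals $f(a)+f(b)+f(c)$.
For $0<d<L$ put $\Delta f(d)=f(d+1)-2f(d)+f(d-1)$ and $Hf=f+r\Delta f$.
Then $P[f]=[Hf]$ whenever $f(0)=0$.

Let $h(d)=1-2d/L$. Define $f_0=h$ and $f_{t+1}=Hf_t$ on $0<d<L$, with $f_t(0)=f_t(L)=0$. Expanding in the eigenfunctions of $H$ gives
\begin{equation}\label{eq:fourier}
f_t(d)=\frac2L\sum_{1\leq k<L/2}\lambda_k^t\cot(k\vt)\sin(2k\vt d).
\end{equation}
In $[f_0]$ the positions cancel, leaving $(K-1)/2$. Therefore
\begin{equation}\label{eq:M}
v_t\leq M_t:=\E\Big(\frac{K_t-1}2\Big)=[f_t],\qquad\text{with equality if }K\leq3.
\end{equation}
This identity for $M_t$ is a first-moment version of Balding's formula \cite{B88}. The sum $\sum_tM_t$ is the expected cost computed in \cite{FZ15,Has14}.

A \emph{balancing step} replaces gaps $(a,b,c)$ with $b\geq a+2$ by $(a+1,b-1,c)$. Any triple can be made equidistant by such steps and permutations.
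Let $I=\{d\in\mathbb Z:0<d<L/2\}$.
The first two assertions of the next lemma go back to \cite{MM05} and \cite{KMOWW}, respectively.

\begin{lem}\label{lem:three}
Consider a lattice chain.
\begin{enumerate}
\item If $x$ has three tokens with gaps $a,b,c$, then
\[
G_0(x)=\frac{abc}{rL},\qquad v_t(x)\leq v_t^*,\qquad G_t(x)\leq\frac{G_0(x)}m\,G_t^*.
\]
\item If $L\geq6$, then $v_{t+1}^*\geq\varrho v_t^*$, and $y_t:=mv_t^*/G_t^*$ satisfies
$1\leq y_t\leq(1-\varrho)m\leq\frac{4\pi^2}{27}$.
\item If $L\geq6$, then $f_t(d)\geq\frac1\pi v_t^*\sin(\pi h(d))$ for all $d\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0<z<1$ define $\xi>0$ by $z(1+4r\sinh^2\xi)=1$. Solving the recursion for $f_t$ gives
\[
(1-z)\sum_tz^tf_t(d)=h(d)-\frac{\sinh(L-2d)\xi}{\sinh L\xi}.
\]
By \eqref{eq:M} and the addition formulas, three-token states therefore satisfy
\begin{equation}\label{eq:gf}
\E(z^{\T})=\sum_{g=a,b,c}\frac{\sinh(L-2g)\xi}{\sinh L\xi},\qquad
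\sum_tz^tv_t=\frac{4\sinh a\xi\,\sinh b\xi\,\sinh c\xi}{(1-z)\sinh L\xi}.
\end{equation}
Letting $z\to1$ gives the formula for $G_0$. In particular $m\leq L^2/(27r)$.

Call a power series in $z$ \emph{positive} if its coefficients are non-negative.
With $w=1/\cosh\xi$, the series $w^2=4rz/(1-(1-4r)z)$ is positive. Hence so is $(1-Aw^2)/(1-Bw^2)$ for $0\leq A\leq B$.
The classical factorization of the Chebyshev polynomials gives, for $1\leq j\leq k$,
\begin{equation}\label{eq:prod}
\frac{\sinh j\xi}{\sinh k\xi}=\Big(\frac w2\Big)^{k-j}\,
\frac{\prod_{1\leq l<j/2}\big(1-w^2\cos^2\frac{l\pi}j\big)}{\prod_{1\leq l<k/2}\big(1-w^2\cos^2\frac{l\pi}k\big)}.
\end{equation}
Pairing the factors with the same $l$ shows that the last fraction is positive.

A balancing step from $x$ to $x'$ multiplies $\sum_tz^tv_t$ by
\[
\frac{\sinh(a+1)\xi\,\sinh(b-1)\xi}{\sinh a\xi\,\sinh b\xi}
=1+\frac{\sinh\xi}{\sinh a\xi}\cdot\frac{\sinh(b-a-1)\xi}{\sinh b\xi}=:\sum_{j\geq0}c_jz^j .
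\]
The two prefactors from \eqref{eq:prod} multiply to $(w/2)^{2a}$. So this series is positive and $c_0=1$, which gives $v_t(x')\geq v_t(x)$. Moreover $\sum_jc_j=G_0(x')/G_0(x)$, so
\[
G_t(x')=\sum_jc_jG_{(t-j)_+}(x)\geq\frac{G_0(x')}{G_0(x)}\,G_t(x).
\]
Iterating proves the first item.

Now let $L\geq6$. For each gap $g$ of $x^*$, the number $j=L-2g$ lies in $[1,L/2]$.
Apply \eqref{eq:prod} with $k=L$, so that the prefactor is $(w/2)^{2g}$.
Since $(1-\varrho z)w^2=4rz(1-w^2\cos^2\vt)$, multiplication by $1-\varrho z$ cancels the factor $l=1$ of the denominator.
Pair the factor $l$ of the numerator with the factor $l+1$ of the denominator. Here $l+1\leq2l<L/2$ and $(l+1)/L\leq l/j$, so each pair has a positive quotient.
Thus $(1-\varrho z)\E(z^{\T(x^*)})$ is positive.
Summing its coefficients gives $v^*_{t+1}\geq\varrho v_t^*$, and then $G_{t+1}^*\geq\varrho G_t^*$, that is, $v_t^*\leq(1-\varrho)G_t^*$.
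The Markov property and the first item give $G_t^*\leq mv_t^*$. This proves the second item.

On odd functions vanishing at $0$, the operator $H$ acts as a tridiagonal matrix indexed by $I$. Its off-diagonal entries are $r$, and its diagonal entries are at least $1-3r\geq r$.
The vector $s(d)=\sin2\vt d=\sin(\pi h(d))$ is positive on $I$ and satisfies $Hs=\varrho s$. So $Q(d,e)=H(d,e)s(e)/(\varrho s(d))$ is a stochastic matrix.
If $s(d)\leq s(d+1)$, then $Q(d+1,d)\leq r/\varrho\leq Q(d,d)$. Otherwise $Q(d,d+1)\leq Q(d+1,d+1)$.
In both cases $Q(d,d+1)+Q(d+1,d)\leq1$, so $Q$ preserves monotonicity.
As $f_0/s$ is decreasing on $I$, the function $f_t/s=\varrho^tQ^t(f_0/s)$ is non-increasing.

Next, $f_1\leq f_0$ on $I$, so $r\Delta f_t=H^t(f_1-f_0)\leq0$ there.
The linear interpolation of $f_t$ is thus concave on $[0,L/2]$ and vanishes at $L/2$. Hence $f_t/h$ is non-decreasing on $I$.
The values of $h$ at the gaps of $x^*$ add up to $1$, so $v_t^*\leq f_t(d_0)/h(d_0)$ for $d_0=\max I$. Consequently
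\[
\frac{f_t(d)}{s(d)}\geq\frac{f_t(d_0)}{s(d_0)}\geq\frac{f_t(d_0)}{\pi h(d_0)}\geq\frac{v_t^*}\pi.\qedhere
\]
\end{proof}

Our main result is the following. Its case $\varphi(u)=u$ contains the bound $\E(\T)\leq\mu N^2/27$ of \cite{BGKOW,CMP}.

\begin{thm}\label{thm:main}
In each of the three variants, for every initial state $x$ and every non-decreasing convex $\varphi:[0,\infty)\to\mathbb R$,
\[
\E\big(\varphi(\T(x))\big)\leq\E\big(\varphi(\T(x^*))\big).
\]
If $\varphi$ is not constant and the right side is finite, then equality holds only when $x$ is an equidistant three-token state.
In particular, $x^*$ maximizes $\E(\T^s)$ for all real $s\geq1$ and $\E(\alpha^{\T})$ for all $\alpha\geq1$.
\end{thm}

The ring with five nodes has to be treated separately. It will also give the simplest counterexample to the tail conjecture.

\begin{lem}\label{lem:five}
In the discrete variant with $N=5$, let $x$ be the five-token state. Then $G_t(x)<G_t^*$ for all $t$, and $v_t(x)\leq v_t^*$ for $t\geq25/(16r)$. Moreover, $v_t(x)\leq v_t^*$ holds for all $t$ if and only if $r\geq\frac15$.
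\end{lem}
\begin{proof}
Here $\lambda_{1,2}=1-r(5\mp\sqrt5)/2$. By \eqref{eq:fourier}, $M_t$ is a linear combination of $\lambda_1^t$ and $\lambda_2^t$. The values at $t=0,1$ give
\[
M_t(x)=\lambda_1^t+\lambda_2^t,\qquad v_t^*=C\lambda_1^t-(C-1)\lambda_2^t,\qquad C=\frac{3+\sqrt5}{2\sqrt5}>1.
\]
Also $\Prob(K_t=5)=(p^5+(1-p)^5)^t=(\lambda_1\lambda_2)^t$ and $v_t(x)=M_t(x)-\Prob(K_t=5)$. So $d_t=v_t^*-v_t(x)$ satisfies
\[
d_t/\lambda_2^t=(C-1)(\lambda_1/\lambda_2)^t-C+\lambda_1^t .
\]
This is convex in $t$, vanishes at $0$ and tends to infinity. Hence $d_t$ is first non-positive and then positive.
As $\sum_td_t=\frac1{5(1-r)}>0$, all the tail sums $G_t^*-G_t(x)$ are positive.
If $rt\geq25/16$, then $(\lambda_1/\lambda_2)^t\geq e^{\sqrt5rt}>C/(C-1)$, so $d_t>0$.
Finally, by convexity all $d_t$ are non-negative if and only if $d_1=5r^2-r$ is.
\end{proof}

\subsection{A time-dependent potential}

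Until the last step of the proof of Theorem~\ref{thm:main}, we consider a lattice chain with $L\geq6$. The potential of \cite{CMP} is
\[
\Psi(x)=\Big|\sum_{j=1}^K(-1)^je^{\mathrm i\vt x_j}\Big|^2=K-2[\cos(\vt\,\cdot)](x).
\]
It is shown there that $0\leq\Psi\leq1$, with $\Psi=1$ exactly on one-token states.
Removing coinciding tokens does not change $\Psi$, and $H$ multiplies $\cos(\vt\,\cdot)$ by $1-\eps$. This gives the drift formula of \cite{CMP},
\begin{equation}\label{eq:drift}
P\Psi-\Psi=\eps(K-\Psi).
\end{equation}

\begin{lem}\label{lem:compare}
Let $K(x)\leq3$. Then $\Psi(x)\geq\Psi^*$, and
\[
G_t(x)\leq G_t^*-\beta\,(\Psi(x)-\Psi^*)\qquad\text{whenever}\quad0\leq\eps\beta\leq\frac{4v_t^*}{\pi(1+3y_t)}.
\]
\end{lem}
\begin{proof}
We regard one-token states as triples with a zero gap.
Suppose that $f$ is odd and $\Delta f\leq0$ on $I$. A balancing step changes $f(a)+f(b)+f(c)$ by $-\sum_{a<d<b}\Delta f(d)$.
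This is non-negative, because each term with $d>L/2$ cancels the term with index $L-d>a$.
So $f(a)+f(b)+f(c)$ is maximal at $x^*$. The choice $f=\cos(\vt\,\cdot)$ proves the first assertion.

For the second, let $F_t=\sum_{s\geq t}f_s$. Then $r\Delta F_t=-f_t$, and $[F_t]=G_t$ on triples. Put $\kappa=1/(1+3y_t)$ and
\[
f=\kappa F_t+3\kappa v_t^*F_0-2\beta\cos(\vt\,\cdot).
\]
For $d\in I$ and $u=\pi h(d)/2$, item 3 of Lemma~\ref{lem:three} yields
\[
-r\Delta f(d)=\kappa f_t(d)+3\kappa v_t^*h(d)-2\eps\beta\sin u\geq\frac{\kappa v_t^*}\pi(\sin2u+6u-8\sin u).
\]
The last bracket is non-negative, since it vanishes at $0$ and has derivative $4(1-\cos u)^2$.
As $3\kappa v_t^*=(1-\kappa)G_t^*/m$, we conclude that
\[
\kappa G_t(x)+(1-\kappa)\frac{G_0(x)}mG_t^*+\beta\Psi(x)\leq G_t^*+\beta\Psi^* .
\]
Item 1 of Lemma~\ref{lem:three} finishes the proof.
\end{proof}

If $3\mid L$, then $\Psi^*=0$. Otherwise a state with many tokens may have $\Psi<\Psi^*$, so we use the corrected potential
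\[
\tPsi=\Psi-\Psi^*\mathbf 1_{\{K\leq3\}}\geq0 .
\]
By \eqref{eq:drift}, on states with $K\geq5$ we have
\begin{equation}\label{eq:D}
P\tPsi-\tPsi=\eps(D-\Psi),\qquad\text{where}\quad D=K-\frac{\Psi^*}\eps\,\Prob(K_1\leq3).
\end{equation}
The next lemma shows that the correction costs little. Put $\omega=\Psi^*/\delta$.

\begin{lem}\label{lem:lattice}
We have $\omega\leq0.362$ and $\Psi^*<0.062$. On states with $K\geq5$,
\begin{itemize}
\item $D+1.5\Psi\geq4.24$ if $L\notin\{7,8\}$;
\item $D+1.25\Psi\geq3.95$ and $D+2.7\Psi\geq4.1$ if $L\in\{7,8\}$.
\end{itemize}
\end{lem}
\begin{proof}
If $3\mid L$, then $\omega=0$ and $D=K$. Otherwise two gaps of $x^*$ equal $g=(L\pm1)/3$, and $\Psi^*=(2\cos\vt g-1)^2$.
The identity $\sin3u=4\sin u\sin(\frac\pi3+u)\sin(\frac\pi3-u)$ with $u=\vt/6$ gives
\[
\omega=\frac1{4\sin^2(\frac\pi3\mp\frac\vt6)}.
\]
This yields the bounds on $\omega$ in the table below, and with them the first assertion.

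Let $U$ be the number of gaps equal to $1$. Then $\Prob(K_1\leq3)\leq Ur$, so $D\geq K-\omega U$.
If $K\geq7$ or $U\leq2$, this is at least $4.276$ and we are done. There remain $K=5$ and $U\in\{3,4\}$.

If $U=3$, label the tokens so that $x_2-x_1=x_4-x_3=1$. The sum of the first four terms in the definition of $\Psi$ has modulus $4\sin\frac\vt2\cos\frac{\vt(x_3-x_1)}2$. Hence $\sqrt\Psi\geq1-4\sin\frac\vt2\cos\vt$.
If $U=4$, then $\sqrt\Psi=\cos\frac{5\vt}2/\cos\frac\vt2$.
Both expressions increase with $L$ for $L\geq7$. Evaluating them gives
\[
\begin{array}{c|cccc}
L&7&8&10&\geq11\\\hline
\text{upper bound on }\omega&0.308&0.362&0.315&0.354\\
\text{lower bound on }\Psi\text{ if }U=3&0.039&0.077&0.163&0.205\\
\text{lower bound on }\Psi\text{ if }U=4&0.198&0.320&0.512&0.512
\end{array}
\]
Together with $D\geq5-\omega U$, these values give the stated inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
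Every non-decreasing convex $\varphi$ can be written as $\varphi(u)=\varphi(0)+\int(u-t)_+\,d\nu(t)$ with a non-negative measure $\nu$ on $[0,\infty)$.
So it suffices to prove $G_t(x)<G_t^*$ for all $t\geq0$ and all $x$ other than the equidistant three-token states.

Consider first a lattice chain, where integer $t$ suffice. Lemma~\ref{lem:three} settles the case $K\leq3$, and Lemma~\ref{lem:five} settles $L=5$. For $L\geq6$ define $\beta_t>0$ by
\[
\frac1{\eps\beta_t}=\frac{1.19}{v_t^*}+\frac{2.08\,m}{G_t^*}=\frac{1.19+2.08\,y_t}{v_t^*}.
\]
We claim that on all states
\begin{equation}\label{eq:claim}
G_t\leq G_t^*-\beta_t\tPsi,\qquad\text{with strict inequality if }K\geq5.
\end{equation}
We have $1\leq y_t\leq1.463$, and $1.19+2.08y\geq\frac\pi4(1+3y)$ on this interval. So Lemma~\ref{lem:compare} gives \eqref{eq:claim} for $K\leq3$. For $K\geq5$ we use induction on $t$.

\emph{The case $t=0$.}
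Let $\zeta=1$ if $K\leq3$ and $\zeta=0.6\Psi$ otherwise, and put $W=\Psi-\Psi^*\zeta$.
The value of $\zeta$ can change only if some gap decreases, which has probability at most $Kr$. Hence for $K\geq5$,
\[
PW-W\geq\eps\big(K-\Psi-K\omega(1-0.6\Psi)\big)\geq\eps(3.19+0.086\Psi)>\pi\eps .
\]
So the function $m-W/(\pi\eps)$ has drift less than $-1$ while $K\geq5$. It dominates $G_0$ when $K\leq3$, by Lemma~\ref{lem:compare} with $v_0^*=y_0=1$.
Optional stopping at the first time when $K_t\leq3$ gives $G_0<m-W/(\pi\eps)$ for $K\geq5$.
On these states $W\geq0.9628\Psi$. Since $0.9628/\pi>1/3.27=\eps\beta_0$, the claim follows.

\emph{The induction step.}
Write $y=y_t$. We have $v_{t+1}^*\leq v_t^*$, $G_{t+1}^*=(1-y/m)G_t^*$ and $\eps m\leq\pi^2/27$. Therefore
\[
1-\frac{\beta_{t+1}}{\beta_t}\geq\frac{2.08y}{1.19+2.08y}\cdot\frac ym\geq\frac{2.08}{3.27}\cdot\frac{27}{\pi^2}\,\eps y\geq1.74\,\eps y .
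\]
For $K\geq5$, the induction hypothesis and \eqref{eq:D} give $G_{t+1}=PG_t\leq G_t^*-\beta_t\Psi-\eps\beta_t(D-\Psi)$. As $G_t^*=G_{t+1}^*+v_t^*$, we obtain
\[
G_{t+1}-G_{t+1}^*+\beta_{t+1}\Psi\leq\eps\beta_t\big(1.19+2.08y-D-(1.74y-1)\Psi\big).
\]
The bracket increases with $y$, because $\Psi\leq1$. Using $y\leq1.463$, it is at most $4.234-D-1.5\Psi$.
If $L\in\{7,8\}$, then $y\leq(1-\varrho)m<1.32$, and the bracket is at most $3.936-D-1.25\Psi$.
By Lemma~\ref{lem:lattice} it is negative for every $L\geq6$. This proves \eqref{eq:claim}, and hence the theorem for both lattice chains.

\emph{Continuous time.}
The Poisson variant is the second lattice chain run at the times of a Poisson process of rate $1/r$.
Its stabilization time is $r(E_1+\dots+E_{\T})$, where $\T$ belongs to the chain and the $E_i$ are independent standard exponential variables.
The sequence $n\mapsto\E\big(r(E_1+\dots+E_n)-t\big)_+$ is non-decreasing, convex, non-constant and of linear growth. So the result for the chain applies.

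For the Brownian variant, take the fair discrete variant with $3\mid L$ and $L\to\infty$. Round the initial state to the lattice, and multiply time by $4N^2r/L^2$.
Almost surely, Brownian collisions involve two tokens at a time, occur at distinct times, and are crossings of the free paths.
Donsker's theorem therefore gives convergence of the stabilization times in distribution.
The bound $G_0\leq L^2/(27r)$ and the Markov property give uniform exponential tail bounds, so $G_t$ converges too.
In the limit, \eqref{eq:claim} yields
\[
G_t(x)\leq G_t^*-\frac{v_t^*}{4.24\,\eps}\Psi(x),\qquad\text{where now }\vt=\frac{\pi}{2N},\quad\eps=\vt^2,
\]
and $v_t^*$ is positive and continuous in $t$. This settles the case $\Psi(x)>0$.
Among three-token states only the equidistant ones have $\Psi=0$, as three unit vectors with sum zero are equally spaced.
So let $\Psi(x)=0$ and $K\geq5$. The state $X_s$ at a small time $s$ satisfies $\E(\Psi(X_s))=K\eps s+o(s)$, by the Brownian form of \eqref{eq:drift} in \cite{CMP}. For $t>0$ and small $s$,
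\[
G_t(x)=\E\big(G_{t-s}(X_s)\big)\leq G_t^*+sv_t^*\Big(1-\frac5{4.24}\Big)+o(s)<G_t^* .
\]
For $t=0$ the same conclusion follows from $G_0(x)\leq s+\E(G_0(X_s))$.
\end{proof}

\section{Tail estimates}

Theorem~\ref{thm:main} compares sums of tail probabilities. In general, the individual terms cannot be compared.

\begin{prop}\label{prop:counter}
In each of the following cases there are $x$ and $t$ with $\Prob(\T(x)>t)>\Prob(\T(x^*)>t)$:
\begin{itemize}
\item the discrete variant with $N=5$ and $p(1-p)<\frac15$;
\item the discrete variant with any $N\geq7$ and $p$ small enough in terms of $N$;
\item the Poisson variant with any $N\geq4$ and any $p$.
\end{itemize}
\end{prop}
\begin{proof}
The first case is part of Lemma~\ref{lem:five}. In the other two $L\geq7$, so $n=\lfloor(L-1)/2\rfloor$ exceeds $\ell=\lfloor L/3\rfloor$.
Let $x$ have $2n+1$ tokens. Stabilization from $x$ needs at least $n$ token moves, whereas from $x^*$ it suffices to shrink the shortest gap $\ell$ times.
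In the discrete variant, $\Prob(\T(x)\leq\ell)=O(p^n)$ as $p\to0$, while $\Prob(\T(x^*)\leq\ell)\geq(p(1-p))^\ell$.
In the Poisson variant, $\Prob(\T(x)\leq t)=O(t^n)$ as $t\to0$, while $\Prob(\T(x^*)\leq t)\geq e^{-3t}t^\ell/\ell!$.
\end{proof}

Such failures can only occur early.

\begin{thm}\label{thm:tail}
In each of the three variants, for every initial state $x$,
\[
\Prob(\T(x)>t)\leq\Prob(\T(x^*)>t)\qquad\text{for all }t\geq\frac{\mu N^2}{16},
\]
where $t$ is an integer in the discrete variant.
If $3\mid L$ and $L\geq12$, and also in the Brownian variant, this holds for all $t\geq\E(\T(x^*))=\mu N^2/27$.
\end{thm}
\begin{proof}
It suffices to treat lattice chains, with $\mu N^2$ replaced by $L^2/r$.
Indeed, the Brownian case follows by the limit taken above. The Poisson case follows by letting $r\to0$, since $r(E_1+\dots+E_{\T})-r\T$ has second moment $r^2\E(\T)\to0$.
By Lemmas~\ref{lem:three} and~\ref{lem:five} we may assume $L\geq6$. We prove that $M_t\leq v_t^*(1-\tPsi)$, which suffices by \eqref{eq:M}.

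\emph{The higher modes.}
For $2\leq k<L/2$ put $q_k=(\lambda_k/\varrho)^t$, and put $q_k=0$ for larger $k$. Let
\[
S=34q_2+121q_3+\sum_{k\geq4}2k^4q_k .
\]
If $t\geq L^2/(16r)$, then $q_k\leq e^{-t(\varrho-\lambda_k)}\leq e^{-R_k(L)}$, where
\[
R_k(L)=\frac{L^2}4\sin\big((k-1)\vt\big)\sin\big((k+1)\vt\big)=\frac{L^2}4(\sin^2k\vt-\sin^2\vt)\geq k^2-2.5 .
\]
The function $R_k$ increases with $L$, and $R_2(6)=4.5$, $R_2(7)>5.18$, $R_3(7)>9.3$. Hence $S<0.38$ for $L=6$, and $S<0.21$ for $L\geq7$.
If only $t\geq L^2/(27r)$, the exponents are multiplied by $16/27$. In that case $R_2(12)>6.58$ and $R_3(12)>15.5$ give $S<0.9$ for $L\geq12$. Under the hypotheses of the theorem we thus have
\begin{equation}\label{eq:S}
S<1\ \text{ always},\qquad S<0.21\ \text{ if }3\nmid L.
\end{equation}

\emph{Three tokens.}
For gaps $a,b,c$ we have
\[
1-\Psi=8\prod_{g=a,b,c}\sin\frac{\vt g}2,\qquad
\sum_{g=a,b,c}\sin2k\vt g=4(-1)^{k+1}\prod_{g=a,b,c}\sin k\vt g .
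\]
Let $u=\cos\frac{\vt(b-a)}2$ and $u_0=\cos\frac{\vt(a+b)}2$, and let $C_n$ be the Chebyshev polynomial with $C_n(\cos s)=\cos ns$. By \eqref{eq:fourier},
\[
\frac{v_t}{1-\Psi}=\frac1{L\sin(\vt c/2)}\sum_{1\leq k<L/2}(-1)^{k+1}\lambda_k^t\cot(k\vt)\sin(k\vt c)\,\frac{C_{2k}(u)-C_{2k}(u_0)}{u-u_0}.
\]
The derivative of the last quotient with respect to $u$ equals $2$ for $k=1$. In general its modulus is at most $\frac12\max_{[-1,1]}|C_{2k}''|=\frac23k^2(4k^2-1)$.
Moreover $|\cot(k\vt)\sin(k\vt c)|\leq\cot(\vt)\sin(\vt c)$, and $\sum_{k\geq2}\frac13k^2(4k^2-1)q_k\leq S<1$.
So $v_t/(1-\Psi)$ increases with $u$, and hence under balancing steps. It follows that for $K\leq3$,
\begin{equation}\label{eq:threetail}
M_t=v_t\leq v_t^*\frac{1-\Psi}{1-\Psi^*}\leq v_t^*(1-\tPsi).
\end{equation}

\emph{The decay of $M_t$.}
For any state, $M_t=\sum_{1\leq k<L/2}a_k\lambda_k^t$ with $a_k=\frac2L\cot(k\vt)[\sin(2k\vt\,\cdot)]$. We bound $a_k$ from above.
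Let $j$ run over $\frac12,\frac32,\dots,L-\frac12$. Put $s_j=\sin j\vt$, $s_k=\sin k\vt$ and $Z_j=\sum_l(-1)^le^{2\mathrm ij\vt x_l}$. For $|d|<L$,
\[
\sin(2k\vt|d|)=\frac{\sin2k\vt}{2L}\sum_j\frac{e^{2\mathrm ij\vt d}}{s_k^2-s_j^2}.
\]
Indeed, both sides extend to functions that change sign under $d\mapsto d+L$. The operator $\Delta+4s_k^2$ is invertible on such functions, and it maps both sides to $2\sin(2k\vt)\mathbf 1_{\{d=0\}}$ on $|d|<L$. Summing over pairs of tokens gives
\[
a_k=\sum_jw_j\,\frac{s_j^2\cos^2k\vt}{s_j^2-s_k^2}=\sum_j\frac{w_j}{1-\tan^2(k\vt)\cot^2(j\vt)},\qquad w_j=\frac{|Z_j|^2}{L^2s_j^2}.
\]
Parseval's identity, applied to the $\pm1$-valued function that changes sign at each token, gives $\sum_jw_j=1$.
The coefficient of $w_j$ is symmetric under $j\mapsto L-j$ and negative for $j<k$. For $k<j\leq L/2$ it is at most $1/(1-k^2/j^2)$.
Hence $a_k\leq(k+\frac12)^2/(k+\frac14)$. Since $0\leq\varrho-\lambda_k\leq4(k^2-1)\eps$ and $\varrho^t\leq v_t^*$, we get
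\begin{equation}\label{eq:decay}
\varrho M_t-M_{t+1}=\sum_{k\geq2}(\varrho-\lambda_k)a_k\lambda_k^t\leq\eps Sv_t^* .
\end{equation}

\emph{Arbitrary states.}
Let $B$ be the maximum of $M_t/(1-\tPsi)$ over states with $K\geq3$, and suppose that $B>v_t^*$.
By \eqref{eq:threetail} it is attained at a state with $K\geq5$.
The inequality $M_t\leq B(1-\tPsi)$ holds on all states, and $M_{t+1}=PM_t$. So at the maximizer, \eqref{eq:D} gives
\[
\varrho M_t-M_{t+1}\geq B\big(\eps(D-\Psi)-(1-\varrho)(1-\Psi)\big)=B\eps\big(D+(3-\delta)\Psi-4+\delta\big).
\]
Here $3-\delta>2.7$. If $3\mid L$, the last bracket is at least $1$.
Otherwise it is at least $0.24$ by Lemma~\ref{lem:lattice}, where for $L\in\{7,8\}$ we use $\delta>0.15$.
In both cases this contradicts \eqref{eq:S} and \eqref{eq:decay}.
\end{proof}

\section{Closing remarks and open problems}

In the discrete variant, Theorem~\ref{thm:main} and \eqref{eq:gf} give the worst-case moments explicitly. For instance, if $3\mid N$, they are the moments of the law with generating function $3/(1+2\cosh(2N\xi/3))$, where $z(1+4r\sinh^2\xi)=1$.

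The range $0<\alpha<1$ is also mentioned in \cite{CMP}. There the natural guess is that $x^*$ minimizes $\E(\alpha^{\T})$, but this fails in general.
For $N=5$ and $\alpha\to0$, the expectation is $5r^2\alpha+O(\alpha^2)$ from the five-token state and $r\alpha+O(\alpha^2)$ from $x^*$. The former is smaller when $r<\frac15$.

It remains open whether $x^*$ maximizes $\Prob(\T>t)$ below the thresholds of Theorem~\ref{thm:tail} for the fair coin and for Brownian motion.
Our arguments are uniform in $r$, and Proposition~\ref{prop:counter} shows that no such argument can cover all $t$.
More generally, one may ask for which pairs $(N,p)$ the tail conjecture holds. By Lemma~\ref{lem:five}, for $N=5$ it holds exactly when $p(1-p)\geq\frac15$.

\begin{thebibliography}{10}

\bibitem{B88} D.~Balding. Diffusion-reaction in one dimension. \emph{J. Appl. Probab.} 25:733--743, 1988.

\bibitem{BGKOW} M.~Bruna, R.~Grigore, S.~Kiefer, J.~Ouaknine and J.~Worrell. Proving the Herman-Protocol Conjecture. In \emph{ICALP 2016}, LIPIcs 55, 104:1--104:12.

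\bibitem{CMP} E.~Cs\'oka, S.~M\'esz\'aros and A.~Pongr\'acz. Generalized solution for the Herman Protocol Conjecture. arXiv:1504.06963.

\bibitem{FZ15} Y.~Feng and L.~Zhang. A nearly optimal upper bound for the self-stabilization time in Herman's algorithm. \emph{Distrib. Comput.} 28:233--244, 2015.

\bibitem{Has14} J.~Haslegrave. Bounds on Herman's algorithm. arXiv:1405.5209, 2014.

\bibitem{H90} T.~Herman. Probabilistic self-stabilization. \emph{Inform. Process. Lett.} 35:63--67, 1990.

\bibitem{KMOWW} S.~Kiefer, A.~Murawski, J.~Ouaknine, B.~Wachter and J.~Worrell. Three tokens in Herman's algorithm. \emph{Formal Aspects Comput.} 24:671--678, 2012.

\bibitem{KMOWZ} S.~Kiefer, A.~Murawski, J.~Ouaknine, J.~Worrell and L.~Zhang. On stabilization in Herman's algorithm. In \emph{ICALP 2011}; arXiv:1104.3100.

\bibitem{MM05} A.~McIver and C.~Morgan. An elementary proof that Herman's ring is $\Theta(N^2)$. \emph{Inform. Process. Lett.} 94:79--84, 2005.

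\bibitem{PTZ} A.~Povolotsky, R.~Tribe and O.~Zaboronski. Coalescing and annihilating particles on a torus. arXiv:2612.29569, 2026.

\end{thebibliography}
\end{document}
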